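\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\setlist[itemize]{leftmargin=*, topsep=1ex, itemsep=1ex, label=$\circ$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\cc}{\mathrm c}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}{\coloneqq}
\DeclareMathOperator{\tr}{tr}
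\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title[Orthogonal complex structures on Calabi--Yau manifolds]{Orthogonal complex structures on Calabi--Yau manifolds: a Bochner principle and rigidity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthogonal complex structures, Ricci-flat K\"ahler metrics, holonomy, balanced metrics, Calabi--Yau threefolds}
\subjclass[2020]{53C55, 32Q25, 53C29, 53C28}

\begin{document}

\begin{abstract}
Let $(X,g,I)$ be a compact Ricci-flat K\"ahler manifold, and let $J$ be a second complex structure for which $g$ is Hermitian.
We prove a Bochner principle for $J$: if $I+J$ is invertible at one point, then $g$ is balanced with respect to $J$, and $J$ is parallel unless $I+J$ degenerates along a $J$-holomorphic divisor.
On a Calabi--Yau threefold we deduce that $J$ always commutes with $I$, and that $J=\pm I$ unless a cubic equation given by the Chern classes has an integral solution.
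In particular, the Ricci-flat metric of a smooth quintic threefold admits exactly two orthogonal complex structures.
We also find all orthogonal complex structures on the product of a K3 surface and a flat two-torus, and all balanced ones on any Calabi--Yau threefold.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\tableofcontents
\endgroup

\section{Introduction}

Let $(X,g)$ be a compact Riemannian manifold.
An \emph{orthogonal complex structure} on $X$ is an integrable complex structure for which $g$ is Hermitian.
Finding all of them for a given metric is a classical problem, \emph{cf.}~the survey~\cite{Sal96}.
There are none on the round six-sphere~\cite{LeB87} or on compact hyperbolic manifolds of dimension at least four~\cite{Gau96}, and Hermitian symmetric spaces of compact type were treated in~\cite{BMGR93}.
In all these cases the curvature tensor is known explicitly.

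The Ricci-flat K\"ahler metrics produced by Yau's theorem~\cite{Yau78} are of a different nature, since next to nothing is known about their curvature at a given point.
What one has instead is Bochner's theorem that holomorphic tensors are parallel.
The integrability equation for an orthogonal complex structure is nonlinear, but its linearization at the K\"ahler structure is the equation of holomorphic bivector fields.
One is led to the following question.

\begin{problem}
Let $(X,g,I)$ be a compact Ricci-flat K\"ahler manifold.
What are the orthogonal complex structures on $(X,g)$?
If the holonomy is $\mathrm{SU}(n)$ with $n\ge3$, are there any besides $\pm I$?
\end{problem}

For surfaces, all orthogonal complex structures are parallel.
This is a consequence of the Riemannian Goldberg--Sachs theorem, \emph{cf.}~\cite{AG97, LeB97}.
From dimension three on, this is no longer true.
Borisov, Salamon and Viaclovsky~\cite{BSV11} constructed infinitely many non-parallel orthogonal complex structures on certain flat tori, and Khan, Yang and Zheng~\cite{KYZ17} showed that these account for all non-parallel examples on flat threefolds, up to finite covers.
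To our knowledge, the answer was not known for any non-flat Ricci-flat K\"ahler threefold.
In this paper we obtain it for the quintic and several other families of Calabi--Yau threefolds, as well as for the products of a K3 surface and an elliptic curve.

\subsection*{A Bochner principle for complex structures}

Our first result holds in every dimension.
We call an orthogonal complex structure $J$ \emph{balanced} if its fundamental form $\omega_J$ satisfies $d\omega_J^{n-1}=0$, where $n=\dim_\C X$.

\begin{bigthm}[Bochner principle, Section~\ref{sec bochner}] \label{intro:bochner}
Let $(X,g,I)$ be a compact Ricci-flat K\"ahler manifold, and let $J$ be an orthogonal complex structure such that $I+J$ is invertible at some point. Then:
\begin{itemize}
\item The structure $J$ is balanced.
\item The locus where $I+J$ is not invertible is the support of an effective divisor $\Delta$ on $(X,J)$, whose class in $\HH^2(X,\R)$ is $\cc_1(X,J)$.
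\item The structure $J$ is parallel if and only if $\Delta=0$.
\item If $b_2(X)=1$, then $J=I$.
\end{itemize}
\end{bigthm}

No closeness between $I$ and $J$ is assumed.
The divisor $\Delta$ can be non-zero, as Theorem~\ref{intro:k3} below shows.

\subsection*{Calabi--Yau threefolds}

By a \emph{Calabi--Yau threefold} we mean a compact K\"ahler threefold $(X,g,I)$ with restricted holonomy group $\mathrm{SU}(3)$.
Here the assumption on $I+J$ can be dropped.

\begin{bigthm}[Rigidity in dimension three, Section~\ref{sec cy}] \label{intro:cy}
Let $(X,g,I)$ be a Calabi--Yau threefold, and let $J$ be any orthogonal complex structure. Then:
\begin{itemize}
\item The structures $I$ and $J$ commute.
\item If $J$ is balanced, then $J=\pm I$.
\end{itemize}
\end{bigthm}

Unless $J=\pm I$, the first item splits a smooth line bundle off the tangent bundle.
The Chern classes often forbid this.

\begin{bigcor}[Uniqueness of the complex structure, Section~\ref{sec quintic}] \label{intro:quintic}
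Let $(X,g,I)$ be a Calabi--Yau threefold such that the equation
\begin{equation} \label{cubic}
\ell^3+\cc_2(X)\cdot\ell=\cc_3(X)
\end{equation}
has no solution $\ell\in\HH^2(X,\Z)$.
Then $I$ and $-I$ are the only orthogonal complex structures on $(X,g)$.
This applies to all Ricci-flat K\"ahler metrics on:
\begin{itemize}
\item smooth quintics in $\PP^4$;
\item smooth complete intersection threefolds of type $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$;
\item smooth hypersurfaces $X_6\subset\PP(1^4,2)$, $X_8\subset\PP(1^4,4)$ and $X_{10}\subset\PP(1^3,2,5)$.
\end{itemize}
\end{bigcor}

\subsection*{Reducible holonomy}

Up to a finite cover, a compact Ricci-flat K\"ahler threefold that is neither flat nor Calabi--Yau is the Riemannian product of a K3 surface and a flat two-torus~\cite{Bea83}.
In this case we have a complete answer.

\begin{bigthm}[Products, Section~\ref{sec k3}] \label{intro:k3}
Let $S$ be a Ricci-flat K3 surface with twistor family $(I_\zeta)_{\zeta\in\PP^1}$, and let $T$ be a flat two-torus.
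The orthogonal complex structures on $S\times T$ are exactly those of the form
\[ J_{(s,t)}=I_{f(t)}\oplus j, \]
where $j$ is one of the two orthogonal complex structures on $T$ and $f\colon(T,j)\to\PP^1$ is holomorphic.
\end{bigthm}

Together with~\cite{KYZ17}, Theorems~\ref{intro:cy} and~\ref{intro:k3} classify the balanced orthogonal complex structures on all compact Ricci-flat K\"ahler threefolds, up to finite covers.

We do not solve the Problem in full.
In dimension three exactly one case is left: on a Calabi--Yau threefold for which~\eqref{cubic} has a solution, we do not exclude a non-balanced $J$ that commutes with $I$.
Such structures exist locally, \emph{cf.}~Example~\ref{cone}.
In higher dimensions we prove only Theorem~\ref{intro:bochner} and Proposition~\ref{energy}.

\subsection*{Comparison with other works}

The structures in Theorem~\ref{intro:k3} come from the warping construction of~\cite{BSV11}. What is new is that there are no others.
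In the flat case, the proof in~\cite{KYZ17} first shows that $J$ is balanced, by a result of Gauduchon, and then that the Chern torsion has a single non-zero component in a suitable frame.
Both steps have counterparts here, but the arguments of \emph{loc.~cit.}~use the vanishing of the curvature.
For the first step, we show that the holonomy condition kills the one curvature term that enters Gauduchon's identity (Lemma~\ref{traces}).
For the second, the curvature does not drop out, and the resulting equation is what forces the holonomy to reduce (Proposition~\ref{local}).

\section{Preliminaries}

We fix notation and recall some classical facts of Hermitian geometry.
Short proofs are included so that all signs can be checked.

\subsection{Global conventions}

Manifolds are connected and all structures are smooth.
The metric $g$ and its Levi-Civita connection $\nabla$ are extended complex-linearly to $T_\C\defn TX\otimes\C$, and $|Y|^2\defn g(Y,\bar Y)$.
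We put
\[ R(Y,Y')\defn[\nabla_Y,\nabla_{Y'}]-\nabla_{[Y,Y']},\qquad R(Y,Y',Z,W)\defn g(R(Y,Y')Z,W), \]
and $\Ric(Y',Z)\defn\tr(Y\mapsto R(Y,Y')Z)$.
Repeated indices are summed over.
Functions are integrated against the Riemannian measure.

\subsection{Orthogonal complex structures}

Let $J$ be an orthogonal complex structure on a Riemannian manifold $(X,g)$ of real dimension $2n$, and let $\omega_J\defn g(J\cdot,\cdot)$.
The bundle $N\defn T^{0,1}_J\subset T_\C$ is maximal isotropic, that is, $N^\perp=N$.
We denote by $(E_a)$ a local unitary frame of $\bar N$, so that $g(E_a,\bar E_b)=\delta_{ab}$.

\begin{lem}[Integrability, \emph{cf.}~\cite{Gra76, Sal96}] \label{integrable}
If $Z$ and $W$ are sections of $N$, then so is $\nabla_ZW$.
In particular, $R(Z,W)$ preserves $N$.
\end{lem}

\begin{proof}
For sections $Z,W,W'$ of $N$, the expression $g(\nabla_ZW,W')$ is symmetric in $Z,W$ because $N$ is involutive and isotropic.
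It is skew in $W,W'$ because $N$ is isotropic.
Hence it is zero, and $\nabla_ZW\in N^\perp=N$.
\end{proof}

Conversely, the condition $\nabla_NN\subset N$ clearly implies integrability.

Write $\nabla=D+B$, where the connection $D$ preserves $N$ and $\bar N$ and the skew endomorphisms $B_Y$ exchange them.
Then $D$ is a unitary connection, and $B_ZW=0$ for $Z,W\in N$.
We set
\[ \xi\defn B_{\bar E_a}E_a\in N,\qquad \Phi\defn R(E_a,\bar E_a),\qquad \kappa\defn g(\Phi E_b,\bar E_b). \]
These do not depend on the frame.
Up to a constant factor, $\kappa$ is the $*$-scalar curvature.
We have $(\nabla_YJ)E_a=2iB_YE_a$, so the divergence of $J$ is $2i(\xi-\bar\xi)$.
Thus $J$ is balanced if and only if $\xi=0$.

\begin{lem}[Gauduchon's identity, \emph{cf.}~\cite{Gau84}] \label{gauduchon}
One has $\kappa=\frac12\scal-4(\dv\xi+|\xi|^2)$.
\end{lem}

\begin{proof}
Put $P\defn R(\bar E_a,\bar E_b,E_a,E_b)$.
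By the first Bianchi identity,
\[ \tfrac12\scal=R(E_a,E_b,\bar E_b,\bar E_a)+R(\bar E_a,E_b,\bar E_b,E_a)=-P+(\kappa-P). \]
The torsion of $D$ vanishes on $N\times N$.
So for $Z,W\in N$, the part of $R(Z,W)$ that exchanges $N$ and $\bar N$ is $(D_ZB)_W-(D_WB)_Z$.
As $B$ takes skew values, we get
\[ P=g\big((D_{\bar E_a}B)_{\bar E_b}E_a,E_b\big)-g\big((D_{\bar E_b}B)_{\bar E_a}E_a,E_b\big)=-2g(D_{\bar E_a}\xi,E_a). \]
Finally, $\dv\xi=g(D_{\bar E_a}\xi,E_a)+g(B_{E_a}\xi,\bar E_a)=-\frac12P-|\xi|^2$.
\end{proof}

Let $F$ be the trace of the curvature of $D$ on $\bar N$.
The real closed form $iF$ represents $2\pi\cc_1(X,J)$.
Since the curvature of $D$ is the type-preserving part of $R(Y,Y')-[B_Y,B_{Y'}]$, we have
\begin{equation} \label{chern}
F(Y,\bar Y)=g(\Phi Y,\bar Y)+q(\bar Y)-q(Y),\qquad q(Y)\defn\sum_a|B_YE_a|^2,
\end{equation}
for all $Y\in T_\C$.
The Hermitian form $q$ is semipositive and vanishes on $\bar N$.
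We denote its trace on $T_\C$ by $\eta$.
Then $J$ is parallel if and only if $\eta=0$.

\subsection{Ricci-flat K\"ahler metrics}

Let $(X,g,I)$ be Ricci-flat K\"ahler, and write $T'\defn T^{1,0}_I$ and $T''\defn T^{0,1}_I$.
Every curvature endomorphism $R(Y,Y')$ preserves $T'$ and $T''$ and is traceless on both.
It vanishes if $Y$ and $Y'$ both lie in $T'$ or both lie in $T''$.
In a unitary frame $(e_k)$ of $T'$, the components $R_{k\bar lj\bar m}\defn R(e_k,\bar e_l,e_j,\bar e_m)$ satisfy
\begin{equation} \label{sym}
R_{k\bar lj\bar m}=R_{j\bar lk\bar m}=R_{k\bar mj\bar l}=\overline{R_{l\bar km\bar j}},\qquad R_{k\bar kj\bar m}=0.
\end{equation}
We abbreviate covariant derivatives of tensors along $e_k$ and $\bar e_k$ to $\nabla_k$ and $\nabla_{\bar k}$.
Locally there is a parallel $(n,0)$-form $\Omega$ and a unitary frame with $\Omega(e_1,\dots,e_n)=1$.
Such frames will be called \emph{special}.

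The metric $g$ is real analytic~\cite{DK81}.
Hence every non-empty connected open subset has the same restricted holonomy group as $X$, \emph{cf.}~\cite[Chapter~II, \S10]{KN63}.
In particular, if $g$ is not flat, then it is not flat on any non-empty open subset.

\section{The Bochner principle} \label{sec bochner}

In this section we prove Theorem~\ref{intro:bochner}.
The following notation will be kept until the end of the paper.

\begin{setup} \label{setup}
Let $(X,g,I)$ be a compact Ricci-flat K\"ahler manifold of dimension $n$, and let $J$ be an orthogonal complex structure.
Let $\pi\colon N\to T''$ be the projection along $T'$, and let $X^\circ\subset X$ be the open set where $I+J$ is invertible.

The kernel of $I+J$ is invariant under $I$ and $J$, and its complexification is the sum of $N\cap T'=\ker\pi$ and its conjugate.
So $X^\circ$ is also the set where $\pi$ is an isomorphism.
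\end{setup}

\begin{dfn}[Transversality]
We say that $J$ is \emph{transverse} if $X^\circ\ne\emptyset$.
\end{dfn}

\begin{lem}[The degeneracy divisor] \label{divisor}
If $J$ is transverse, then $X^\circ$ is dense.
Its complement is the support of an effective divisor $\Delta$ on $(X,J)$ with class $\cc_1(X,J)\in\HH^2(X,\R)$.
\end{lem}

\begin{proof}
For $Z\in N$, the operator $\nabla_Z$ preserves $N$, $T'$ and $T''$, and so it commutes with $\pi$.
In local frames, $\det\pi$ is therefore a function $s$ with $\bar\partial_Js=s\alpha$ for some smooth $(0,1)$-form $\alpha$ on $(X,J)$.

Work in a $J$-holomorphic coordinate ball.
On its intersection with a complex line we can solve $\bar\partial u=\alpha$, and then $e^{-u}s$ is holomorphic on that disc.
Hence if $s$ vanishes on a non-empty open subset, it vanishes on the whole ball.
As $X$ is connected, $X^\circ$ is dense.

On $X^\circ$ we have $\bar\partial_J\alpha=0$, so this holds everywhere.
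By the Dolbeault lemma, $s$ is locally a holomorphic function times a nowhere vanishing smooth function.
This defines $\Delta$.
Its class is the first Chern class of $\det N^*\otimes\det T''$.
It remains to note that $N^*\cong\bar N$ and that $\cc_1(T'')=0$ in real cohomology.
\end{proof}

The next lemma is where the holonomy condition enters.

\begin{lem}[Vanishing of the $*$-scalar curvature] \label{traces}
One has $\kappa=0$ on $X^\circ$.
\end{lem}

\begin{proof}
Fix a point of $X^\circ$.
Let $K$ be a complex linear combination of curvature endomorphisms, and assume that $K$ preserves $N$.
Since $K$ also preserves $T'$ and $T''$, the isomorphism $\pi$ conjugates $K|_N$ to $K|_{T''}$.
Therefore
\begin{equation} \label{tracefree}
\tr(K|_N)=0.
\end{equation}
We use this twice.
By Lemma~\ref{integrable} it applies to $K=R(Z,W)$ with $Z,W\in N$, and gives
\[ 0=R(Z,W,\bar E_a,E_a)=-R(E_a,\bar E_a,Z,W)=-g(\Phi Z,W). \]
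Thus $\Phi(N)\subset N^\perp=N$.
Now~\eqref{tracefree} applies to $K=\Phi$, and gives $0=g(\Phi\bar E_b,E_b)=-\kappa$.
\end{proof}

\begin{prp}[Transverse structures are balanced] \label{balanced}
In Setup~\ref{setup}, if $J$ is transverse, then it is balanced.
\end{prp}

\begin{proof}
By Lemmas~\ref{divisor} and~\ref{traces}, $\kappa$ vanishes on $X$.
Lemma~\ref{gauduchon} becomes $\dv\xi+|\xi|^2=0$.
Integrating over $X$, we get $\xi=0$.
\end{proof}

We now compare the degrees of $\cc_1(X,J)$ with respect to $\omega_I$ and $\omega_J$.
The argument is in the spirit of Lichnerowicz's comparison of the partial energies of a map~\cite{Lic70}.

\begin{prp}[Energy comparison] \label{energy}
In Setup~\ref{setup}, assume that $J$ is balanced and that $2\pi\cc_1(X,J)=t[\omega_I]$ in $\HH^2(X,\R)$ for some $t\in\R$.
Then $J$ is parallel.
In particular, if $b_2(X)=1$, then $\pm I$ are the only balanced orthogonal complex structures.
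\end{prp}

\begin{proof}
For a two-form $\alpha$ put $\Lambda_J\alpha\defn-i\alpha(E_a,\bar E_a)$ and $\Lambda_I\alpha\defn-i\alpha(e_k,\bar e_k)$.
The forms $\omega_J^{n-1}$ and $\omega_I^{n-1}$ are closed.
So for closed $\alpha$, the integrals of $\Lambda_J\alpha$ and $\Lambda_I\alpha$ depend only on the class of $\alpha$.

Lemma~\ref{gauduchon} gives $\kappa=0$, and $\Phi$ is traceless on $T'$.
By~\eqref{chern},
\[ \Lambda_J(iF)=\eta,\qquad |\Lambda_I(iF)|=\Big|\sum_k\big(q(\bar e_k)-q(e_k)\big)\Big|\le\eta. \]
Decomposing $E_a=E_a'+E_a''$ according to $T'\oplus T''$, we also have $\Lambda_J\omega_I=\sum_a(|E_a'|^2-|E_a''|^2)$.
Thus $|\Lambda_J\omega_I|\le n$, with equality only at points where $J=\pm I$.
Since $iF$ and $t\omega_I$ are cohomologous,
\[ |t|\,n\vol(X)=\Big|\int_X\Lambda_I(iF)\Big|\le\int_X\eta=t\int_X\Lambda_J\omega_I\le|t|\,n\vol(X). \]
If $t=0$, then $\eta=0$.
If $t\ne0$, then $|\Lambda_J\omega_I|=n$ everywhere and $J=\pm I$.
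In both cases $J$ is parallel.

If $b_2(X)=1$, the assumption on $\cc_1(X,J)$ is automatic.
The parallel form $\omega_J$ is harmonic, hence proportional to $\omega_I$, and so $J=\pm I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:bochner}]
The first two items are Proposition~\ref{balanced} and Lemma~\ref{divisor}.
If $J$ is parallel, then $I+J$ has constant rank and $\Delta=0$.
If $\Delta=0$, then Proposition~\ref{energy} applies with $t=0$.
The last item follows from the same proposition, because $-I$ is not transverse.
\end{proof}

\section{Transverse structures in dimension three} \label{sec transverse}

Throughout this section we are in Setup~\ref{setup}, with $n=3$ and $J$ transverse.
By Proposition~\ref{balanced}, $J$ is balanced.
The arguments below are local on $X^\circ$.

\subsection{The equations}

Over $X^\circ$, the bundle $N$ is the graph of a homomorphism $T''\to T'$.
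It is thus spanned by vectors
\[ Z_m=\bar e_m+\beta_{ml}e_l, \]
and the tensor $\beta$ is skew because $N$ is isotropic.
For every $Y\in T_\C$ we have
\[ g(B_YZ_j,Z_k)=g(\nabla_YZ_j,Z_k)=\nabla_Y\beta_{jk}. \]
By Lemma~\ref{integrable}, this vanishes for $Y\in N$.
The classes of the $e_m$ form the basis of $T_\C/N$ dual to $(Z_m)$, just as the classes of the $E_a$ form the basis dual to $(\bar E_a)$.
Contracting, we find $\nabla_m\beta_{mk}=g(\bar\xi,Z_k)=0$.

Use special frames, and define a $(1,0)$-form $\gamma$ on $(X,I)$ by
\[ \beta_{jk}=\eps_{jkl}\gamma_l,\qquad\gamma_l=\gamma(e_l), \]
where $\eps$ is the alternating symbol.
This form is determined locally up to a constant of modulus one, which comes from the choice of $\Omega$.
It vanishes exactly where $J=I$.
Put $A_{kj}\defn\nabla_k\gamma_j$.
The two conditions found above read
\begin{equation} \label{system}
\nabla_{\bar m}\gamma_j=-\beta_{ml}A_{lj}=-\eps_{mlp}\gamma_pA_{lj},\qquad A_{kj}=A_{jk}.
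\end{equation}

\subsection{Reduction of the holonomy}

\begin{prp}[A parallel line] \label{local}
Assume that $g$ is not flat.
At every point of $X^\circ$ where $\gamma\ne0$, the tensor $A$ is a multiple of $\gamma\otimes\gamma$, and $\nabla_{\bar m}\gamma=0$ for all $m$.
In particular, the line spanned by $\gamma$ is parallel on the open set $\{\gamma\ne0\}$.
\end{prp}

\begin{proof}
By~\eqref{system}, it suffices to prove the assertion on $A$.
Assume for a contradiction that there is a non-empty open set $V\subset X^\circ$ on which $\gamma\ne0$ and $A$ is nowhere a multiple of $\gamma\otimes\gamma$.
We are free to shrink $V$.

\medskip\noindent
\textbf{The rank of $A$.}
Put $C_{mkj}\defn\gamma(R(e_k,\bar e_m)e_j)$.
By~\eqref{sym}, this is symmetric in $k,j$, and $C_{mmj}=0$.
The Ricci identities read
\[ \nabla_kA_{lj}=\nabla_lA_{kj},\qquad\nabla_k\nabla_{\bar m}\gamma_j=\nabla_{\bar m}A_{kj}-C_{mkj}. \]
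Applying $\nabla_k$ to the first equation of~\eqref{system}, we obtain
\[ \nabla_{Z_m}A_{kj}=C_{mkj}-\eps_{mlp}A_{kp}A_{lj}. \]
The last term is skew in $k,j$, while the other two are symmetric.
So it vanishes, which says that all $2\times2$ minors of $A$ are zero.
As $A$ is symmetric and non-zero, we may write $A=w\otimes w$ on $V$, for a smooth $(1,0)$-form $w$ that is nowhere proportional to $\gamma$.
With $y_{mk}\defn\nabla_{Z_m}w_k$, the equation becomes
\begin{equation} \label{Cwy}
C_{mkj}=w_ky_{mj}+y_{mk}w_j.
\end{equation}

\medskip\noindent
\textbf{The position of $w$.}
From~\eqref{system} we get
\[ \nabla_m\nabla_{\bar m}\gamma_j=-(\nabla_m\beta_{ml})A_{lj}-\beta_{ml}\nabla_mA_{lj}=0, \]
since $\nabla_mA_{lj}$ is symmetric in $m,l$.
As $C_{mmj}=0$, also $\nabla_{\bar m}\nabla_m\gamma_j=0$.
Therefore $\nabla^*\nabla\gamma=0$, and we have the Bochner formula
\begin{equation} \label{subharmonic}
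\dv\operatorname{grad}|\gamma|^2=2|\nabla\gamma|^2.
\end{equation}
By~\eqref{system} again, every covariant derivative $\nabla_Y\gamma$ is a multiple of $w$.
If the Hermitian product $w_j\bar\gamma_j$ vanished on all of $V$, then $|\gamma|$ would be locally constant, and~\eqref{subharmonic} would give $A=0$.
So after shrinking $V$, we may assume that $w_j\bar\gamma_j$ has no zeros.

Fix a point of $V$, and choose the special frame at this point so that $\gamma_1=\gamma_2=0$.
We then have
\begin{equation} \label{position}
\gamma_3\ne0,\qquad w_3\ne0,\qquad(w_1,w_2)\ne(0,0).
\end{equation}

\medskip\noindent
\textbf{Vanishing of $C$.}
The form $\gamma$ is parallel along the involutive bundle $N$, so it is annihilated by
\[ R(Z_m,Z_p)=\beta_{ml}R(e_l,\bar e_p)-\beta_{pl}R(e_l,\bar e_m). \]
That is, $\beta_{ml}C_{plj}=\beta_{pl}C_{mlj}$.
The only non-zero entries of $\beta$ are $\beta_{12}=-\beta_{21}=\gamma_3$.
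Taking $(m,p)=(1,3)$, $(2,3)$ and $(1,2)$ in turn, we find
\[ C_{32j}=0,\qquad C_{31j}=0,\qquad C_{11j}+C_{22j}=0. \]
With $C_{mmj}=0$, the last equation gives $C_{33j}=0$.
Now $C_{mkj}=\gamma_3R_{k\bar mj\bar3}$, so we have shown that $R_{k\bar3j\bar3}=0$ for all $k,j$.
By conjugation, $R_{3\bar k3\bar j}=0$ as well.

Consider the matrix $h_{km}\defn R_{k\bar m3\bar3}$.
It is Hermitian and traceless, and its third row and column are zero.
Equation~\eqref{Cwy} with $k=j=3$ gives $2w_3y_{m3}=\gamma_3h_{3m}=0$, so $y_{m3}=0$.
With $j=3$ and $k$ arbitrary, it then gives
\[ y_{mk}=\frac{\gamma_3}{w_3}\,h_{km}. \]
Consequently,
\[ 0=C_{mmj}=w_my_{mj}+y_{mm}w_j=\frac{\gamma_3}{w_3}\,(h_{j1}w_1+h_{j2}w_2). \]
By~\eqref{position}, the upper $2\times2$ block of $h$ is singular.
A singular traceless Hermitian $2\times2$ matrix is zero.
Hence $h=0$, so $y=0$ and $C=0$.
The point was arbitrary, so $C$ vanishes on $V$.

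\medskip\noindent
\textbf{Conclusion.}
Differentiating the identity $C=0$ along $e_l$ yields
\[ w_l\cdot w\big(R(e_k,\bar e_m)e_j\big)=-\gamma\big((\nabla_lR)(e_k,\bar e_m)e_j\big). \]
The right-hand side is symmetric in $k,l$ by the second Bianchi identity.
In the frame chosen above, $C=0$ says that $R_{k\bar mj\bar3}=0$ for all $k,m,j$.
By~\eqref{sym}, this means that $R(e_3,\bar e_m)=0$.
Taking $l=3$, we get
\[ w_3\cdot w\big(R(e_k,\bar e_m)e_j\big)=w_k\cdot w\big(R(e_3,\bar e_m)e_j\big)=0. \]
So every curvature endomorphism maps $T'$ into the line $\ker\gamma\cap\ker w\subset T'$.
For real $Y,Y'$, the endomorphism $R(Y,Y')|_{T'}$ is then skew-Hermitian, traceless and of rank at most one, hence zero.
Thus $g$ is flat on $V$, a contradiction.
\end{proof}

\section{Commuting structures} \label{sec commuting}

In dimension three, the failure of transversality has a simple meaning.

\begin{lem}[Dichotomy] \label{dichotomy}
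In Setup~\ref{setup}, assume that $n=3$ and that $I$ and $J$ induce the same orientation.
If $J$ is not transverse, then it commutes with $I$.
\end{lem}

\begin{proof}
The maximal isotropic subspaces of a fibre of $T_\C$ form two families.
Since $n=3$, two such subspaces lie in the same family if and only if their intersection has odd dimension.
The assumption on orientations says that $N$ lies in the family of $T''$, hence not in that of $T'$.
So $\dim(N\cap T')$ is even, and it equals two at every point because $J$ is not transverse.
Thus $J=-I$ on a real subspace of dimension four.
Its orthogonal complement is a real plane invariant under $I$ and $J$, and on it $J=\pm I$.
\end{proof}

If $J\ne\pm I$ commutes with $I$, then the involution $IJ$ splits $T'$ into two orthogonal subbundles of positive rank.
After replacing $J$ by $-J$ if necessary, there is a smooth line bundle $L\subset T'$ such that $J=-I$ on $L$ and $J=I$ on its Hermitian complement.

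\begin{prp}[Balanced commuting structures] \label{commuting}
In Setup~\ref{setup}, assume that $n=3$ and that $g$ is not flat.
If $J$ is balanced and commutes with $I$, then $J$ is parallel.
\end{prp}

\begin{proof}
We may assume that $J$ is given by a line bundle $L$ as above, and we have to show that $L$ is parallel.
Let $e_0,e_1,e_2$ be a unitary frame of $T'$ with $e_0\in L$, and let $(\theta^a)$ be the dual coframe.
Write $\nabla e_b=\omega^a_be_a$.
The matrix $(\omega^a_b)$ is skew-Hermitian, and the structure equations are
\[ d\theta^a=-\omega^a_b\wedge\theta^b,\qquad\Theta^a_b\defn d\omega^a_b+\omega^a_c\wedge\omega^c_b=R_{k\bar lb\bar a}\,\theta^k\wedge\bar\theta^l. \]
In this proof, types of forms refer to $I$.

\medskip\noindent
\textbf{An adapted frame.}
The bundle $N$ is spanned by $e_0,\bar e_1,\bar e_2$.
By Lemma~\ref{integrable}, the forms $\omega^1_0$ and $\omega^2_0$ vanish on $N$.
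So
\[ \omega^j_0=u^j_1\theta^1+u^j_2\theta^2+v^j\bar\theta^0\qquad(j=1,2). \]
The vector $\xi$ is the $N$-component of $\nabla_{e_0}\bar e_0+\nabla_{\bar e_1}e_1+\nabla_{\bar e_2}e_2$, that is,
\begin{equation} \label{xi}
\xi=\bar v^1\bar e_1+\bar v^2\bar e_2-\overline{\tr u}\;e_0.
\end{equation}
As $J$ is balanced, $v=0$ and $\tr u=0$.
The curvature has type $(1,1)$, so
\[ 0=\Theta^1_0(e_0,e_1)+\Theta^2_0(e_0,e_2)=e_0(\tr u)-\omega^0_0(e_0)\tr u+\tr(u^2)=\tr(u^2). \]
Therefore $u$ is nilpotent.

The norm $\nu\defn|u|$ is a continuous function on $X$, and $L$ is parallel if $\nu=0$.
Assume that $\nu\not\equiv0$, and work in a small connected neighbourhood of a point where $\nu$ is maximal.
Choose $e_1$ in the kernel of $u$, which is also its image.
After adjusting phases, the frame is special and
\[ \omega^1_0=\nu\theta^2,\qquad\omega^2_0=0. \]
Denote the diagonal entries of $(\omega^a_b)$ by $\alpha_0,\alpha_1,\alpha_2$. They are purely imaginary and their sum is zero.
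Put
\[ \rho\defn\omega^2_1,\qquad\varphi\defn d\log\nu+2\alpha_1. \]
The structure equations become
\begin{gather}
d\theta^1=-\nu\theta^2\wedge\theta^0-\alpha_1\wedge\theta^1+\bar\rho\wedge\theta^2,\qquad d\theta^2=-\rho\wedge\theta^1-\alpha_2\wedge\theta^2,\label{st0}\\
\Theta^2_0=\nu\rho\wedge\theta^2,\qquad\Theta^1_0=\nu(\varphi\wedge\theta^2-\rho\wedge\theta^1),\label{st1}\\
\Theta^2_1=d\rho+(\alpha_2-\alpha_1)\wedge\rho,\label{st2}\\
\tfrac12d\varphi=\Theta^1_1+\nu^2\theta^2\wedge\bar\theta^2+\bar\rho\wedge\rho.\label{st3}
\end{gather}

\medskip\noindent
\textbf{Consequences of the curvature symmetries.}
The $(2,0)$-parts in~\eqref{st1} vanish.
This gives $\rho(e_0)=\rho(e_1)=\varphi(e_0)=0$ and $\varphi(e_1)=-\rho(e_2)$.
The $(1,1)$-parts give
\[ R_{1\bar l0\bar2}=0,\qquad R_{1\bar l0\bar1}=-R_{2\bar l0\bar2}=\nu\rho(\bar e_l),\qquad R_{2\bar l0\bar1}=-\nu\varphi(\bar e_l). \]
By~\eqref{sym}, we have $R_{1\bar20\bar1}=R_{1\bar10\bar2}$, $R_{2\bar20\bar1}=R_{2\bar10\bar2}$ and $R_{2\bar00\bar1}=\overline{R_{1\bar00\bar2}}$.
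It follows that there are functions $\chi,\sigma,\lambda,p,r$ with
\[ \rho=\chi\theta^2+\sigma\bar\theta^1+\lambda\bar\theta^0,\qquad\varphi=-\chi\theta^1+p\theta^2+r\bar\theta^1+\sigma\bar\theta^2. \]
The bracket $[e_0,\bar e_0]$ lies in $L\oplus\bar L$, on which $\varphi$ vanishes.
Evaluating~\eqref{st3} on $(e_0,\bar e_0)$, we thus get
\[ 0=R_{0\bar01\bar1}+|\lambda|^2=\nu\lambda+|\lambda|^2. \]
By continuity, either $\lambda=-\nu$ or $\lambda=0$ on the whole neighbourhood.
In both cases $\lambda$ is real, and
\begin{equation} \label{bracket}
[e_0,e_2]=-(\nu+\lambda)e_1+\alpha_2(e_0)e_2-\alpha_0(e_2)e_0.
\end{equation}
Evaluating~\eqref{st2} on $(\bar e_0,\bar e_2)$ and using the conjugate of~\eqref{bracket}, we find
\begin{equation} \label{branch}
(\nu+\lambda)\sigma=(d\lambda-2\lambda\alpha_1)(\bar e_2).
\end{equation}

\medskip\noindent
\textbf{The case $\lambda=-\nu$.}
Equation~\eqref{branch} says that $\bar\varphi(\bar e_2)=0$, that is, $p=0$.
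By~\eqref{bracket} we then have $d\varphi(e_0,e_2)=0$.
The right-hand side of~\eqref{st3} takes the value $\lambda\chi$ on $(e_0,e_2)$, so $\chi=0$.
Hence $\varphi$ has type $(0,1)$.
Since $\varphi+\bar\varphi=2\,d\log\nu$, this means that $\varphi=2\bar\partial\log\nu$.
Taking the trace of~\eqref{st3} and using Ricci-flatness, we obtain
\[ (\partial\bar\partial\log\nu)(e_k,\bar e_k)=2\nu^2+|\sigma|^2>0. \]
This is impossible at a maximum of $\nu$.

\medskip\noindent
\textbf{The case $\lambda=0$.}
Now~\eqref{branch} gives $\sigma=0$, so that $\rho=\chi\theta^2$.
By~\eqref{bracket} we have $d\varphi(\bar e_0,\bar e_2)=\nu r$, and~\eqref{st3} gives $r=0$.
Thus $\rho$ and $\varphi$ have type $(1,0)$, and~\eqref{st1} forces $\Theta^1_0=\Theta^2_0=0$.
By~\eqref{sym}, every component of $R$ with an index $0$ or $\bar0$ vanishes.

Put $c\defn(d\chi-\chi\alpha_1)(\bar e_1)$.
Equations~\eqref{st0} and~\eqref{st2} give $\Theta^2_1=(d\chi-\chi\alpha_1+\chi^2\theta^1)\wedge\theta^2$.
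Hence
\[ R_{1\bar11\bar2}=R_{1\bar21\bar2}=0,\qquad R_{2\bar11\bar2}=-c. \]
By Ricci-flatness, $R_{1\bar11\bar1}=-R_{2\bar21\bar1}=-R_{2\bar11\bar2}=c$.
On the other hand,~\eqref{st0} gives $d\varphi(e_1,\bar e_1)=c$, so $R_{1\bar11\bar1}=c/2$ by~\eqref{st3}.
Therefore $c=0$.
The three components $R_{1\bar11\bar1}$, $R_{1\bar11\bar2}$ and $R_{1\bar21\bar2}$ are now zero, and they determine the remaining ones through~\eqref{sym}.
So $g$ is flat on an open set, a contradiction.

\medskip
Both cases being impossible, we conclude that $\nu=0$.
\end{proof}

\begin{exm}[Cones] \label{cone}
Consider a three-dimensional Ricci-flat K\"ahler cone with its vertex removed, for instance the conifold.
Let $L\subset T'$ be spanned by the $(1,0)$-part $\mathcal E$ of the Euler field.
Then $\nabla_Y\mathcal E$ is the $T'$-component of $Y$.
So the forms $\omega^j_0$ vanish on $N$, and reversing $I$ on $L$ gives an orthogonal complex structure that commutes with $I$.
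The matrix $u$ is a non-zero scalar, so this structure is not balanced by~\eqref{xi}.
Hence the case left open in the introduction cannot be excluded by local arguments alone.
\end{exm}

\section{Classification results}

\subsection{Proof of Theorem~\ref{intro:cy}} \label{sec cy}

Since $n=3$ is odd, we may replace $J$ by $-J$ so that $I$ and $J$ induce the same orientation.
If $J$ is not transverse, it commutes with $I$ by Lemma~\ref{dichotomy}.
Assume that $J$ is transverse.
Every connected open subset of $X$ has restricted holonomy $\mathrm{SU}(3)$, and so carries no parallel line of $(1,0)$-forms.
By Proposition~\ref{local}, $\gamma$ vanishes on $X^\circ$.
That is, $J=I$ on $X^\circ$, and hence on $X$ by Lemma~\ref{divisor}.
This proves the first item.

If $J$ is balanced, it is parallel by the first item and Proposition~\ref{commuting}.
The eigenbundles of $IJ$ in $T'$ are then parallel.
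As the holonomy representation on $T'$ is irreducible, $J=\pm I$. \qed

\subsection{Proof of Corollary~\ref{intro:quintic}} \label{sec quintic}

Let $J\ne\pm I$ be an orthogonal complex structure.
By Theorem~\ref{intro:cy}, there is a smooth line bundle $L\subset T'$.
Put $\ell\defn\cc_1(L)$.
The bundle $T'\otimes L^*$ has a nowhere vanishing section, so
\[ 0=\cc_3(T'\otimes L^*)=\cc_3(X)-\cc_2(X)\cdot\ell+\cc_1(X)\cdot\ell^2-\ell^3. \]
Since $\cc_1(X)$ is torsion, $\ell$ solves~\eqref{cubic}.

In each of the listed examples, $\HH^2(X,\Z)$ is generated modulo torsion by $H=\cc_1(\mathcal O_X(1))$.
Let $m_i$ be the weights of the ambient space and $d_j$ the degrees of the equations.
The adjunction formula gives $\cc_2(X)=aH^2$ and $\cc_3(X)=-bH^3$, where
\[ a=\tfrac12\Big(\sum d_j^2-\sum m_i^2\Big),\qquad b=\tfrac13\Big(\sum d_j^3-\sum m_i^3\Big). \]
For $\ell=-kH$, equation~\eqref{cubic} becomes $k^3+ak=b$.
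The left-hand side is strictly increasing in $k$, and the following table shows that $b$ always lies strictly between two consecutive values.
\[
\begin{array}{l|rr|c|c}
X & a & b & k & k^3+ak \\ \hline
X_5 & 10 & 40 & 2,\ 3 & 28,\ 57 \\
X_{3,3} & 6 & 16 & 1,\ 2 & 7,\ 20 \\
X_{2,2,3} & 5 & 12 & 1,\ 2 & 6,\ 18 \\
X_{2,2,2,2} & 4 & 8 & 1,\ 2 & 5,\ 16 \\
X_6 & 14 & 68 & 2,\ 3 & 36,\ 69 \\
X_8 & 22 & 148 & 3,\ 4 & 93,\ 152 \\
X_{10} & 34 & 288 & 4,\ 5 & 200,\ 295
\end{array}
\]
So~\eqref{cubic} has no solution in these cases. \qed

\begin{exm}
For the complete intersection $X_{2,4}\subset\PP^5$ we have $a=7$ and $b=22$, and $k=2$ is a solution.
Corollary~\ref{intro:quintic} therefore does not apply to this family.
\end{exm}

\subsection{Proof of Theorem~\ref{intro:k3}} \label{sec k3}

Let $e_1,e_2$ be a special frame for one of the parallel complex structures $I_0$ of $S$.
For $\zeta\in\C$, the vectors
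\begin{equation} \label{twistor}
\bar e_1+\zeta e_2,\qquad\bar e_2-\zeta e_1
\end{equation}
span the $(0,1)$-space of a parallel complex structure $I_\zeta$.
This is the usual holomorphic coordinate on the twistor sphere, with $I_\infty=-I_0$.
At each point of $S$, the $I_\zeta$ are all the orthogonal complex structures of the tangent space that induce the given orientation.
If $f$ is holomorphic, then $I_{f(t)}\oplus j$ satisfies $\nabla_NN\subset N$ by~\eqref{twistor}, so it is integrable.

Conversely, let $J$ be an orthogonal complex structure on $X=S\times T$.
Choose $j$ so that the K\"ahler structures $I_\zeta\oplus j$ induce the same orientation as $J$.

\medskip\noindent
\textbf{Transversality.}
Assume that $J$ is transverse with respect to none of the $I_\zeta\oplus j$.
By Lemma~\ref{dichotomy}, it commutes with all of them.
Taking sums and differences of $I_\zeta\oplus j$ and $(-I_\zeta)\oplus j$, we see that it commutes with $0\oplus j$ and with every $I_\zeta\oplus0$.
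So $J$ preserves $TS$, and $S\times\{t\}$ is a complex submanifold of $(X,J)$.
No member of the twistor family commutes with all the others.
Hence $J$ induces the opposite orientation on $S$.

We obtain a compact complex surface with $\cc_2=24$ and signature $16$, and so with $\cc_1^2=2\cdot24+3\cdot16=96$.
By the Enriques--Kodaira classification, a surface with $\cc_1^2>9$ is of general type.
This contradicts the Bogomolov--Miyaoka--Yau inequality $\cc_1^2\le3\cc_2$, \emph{cf.}~\cite[Chapters~VI and~VII]{BHPV04}.

\medskip\noindent
\textbf{The warping map.}
We may thus assume that $J$ is transverse with respect to $I=I_0\oplus j$.
Complete $e_1,e_2$ to a special frame by a parallel vector field $e_3$ tangent to $T$, with dual form $\theta^3$.
The restricted holonomy of any connected open subset of $X$ is $\mathrm{SU}(2)$, so the only parallel line of $(1,0)$-forms on it is spanned by $\theta^3$.
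By Proposition~\ref{local}, $\gamma=f\theta^3$ on $X^\circ$ for some function $f$, and $df$ is a multiple of $\theta^3$ wherever $f\ne0$.
The latter also holds in the interior of $\{f=0\}$, hence on all of $X^\circ$ by continuity.

Over $X^\circ$, the bundle $N$ is spanned by $\bar e_1+fe_2$, $\bar e_2-fe_1$ and $\bar e_3$.
In other words, $J=I_f\oplus j$.
As $X^\circ$ is dense and $J$ is smooth, $f$ extends to a smooth map $X\to\PP^1$ for which this formula holds everywhere.
Its derivatives along $S$ vanish and it is holomorphic along $T$, because this is true on $X^\circ$.
So $f$ comes from a holomorphic map $(T,j)\to\PP^1$. \qed

\end{document}
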